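\documentclass[reprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Hubble tension and Reheating: A Redshift Bound for Hybrid Phase Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phase-transition solutions of the Hubble tension need the released energy to redshift away quickly. Cold New Early Dark Energy models this energy as a fluid with $w\simeq2/3$, a value that has not been derived from its first-order hybrid potential. We prove that this potential cannot supply it. For every classical solution, however inhomogeneous, the mean density falls no faster than $a^{-3(1+w_{\max})}$, up to an explicit factor controlled by $H/m$, where $m$ is the trigger mass. We give $w_{\max}$ in closed form. It tends to $1/2$ for a small barrier and a weak trigger coupling, and stays below $0.521$ over the range of barriers of interest for the model. The proof uses an exact virial identity with a nonlinear multiplier. It holds on inhomogeneous metrics, where shear up to $H/2$ leaves the bound unchanged. We obtain a minimum residual density at recombination and nonperturbative constraints on the reheating parameters $N_{re}$ and $T_{re}$.
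\end{abstract}

\maketitle

\section{\label{sec:1}Introduction}

The CMB gives $H_0=67.24\pm0.35\ \mathrm{km\,s^{-1}Mpc^{-1}}$ in the $\Lambda$CDM model, while local measurements give $73.50\pm0.81\ \mathrm{km\,s^{-1}Mpc^{-1}}$ (see \cite{WC} and references therein). Early dark energy reduces this tension by shortening the sound horizon and then decaying \cite{EDE}. El Bourakadi \cite{EB} proposed that the tension is due to a first-order transition in a hybrid potential. The most developed model of this kind is the earlier Cold New Early Dark Energy (NEDE) \cite{NS1,NS2}, which remains a contender in recent comparisons \cite{WC}. Its fits treat the colliding bubbles as a fluid and prefer $w\simeq2/3$ \cite{NS2,NS3,CNPS}. Small-scale anisotropic stress and higher operators have been suggested as the origin of this stiffness, but relating $w$ to the potential was left open \cite{NS3,CNPS}.

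Reheating raises the same question. Its duration $N_{re}$ and temperature $T_{re}$ are usually tied to observations through an assumed equation of state \cite{LL,DKW,EB}. After bubble collisions or a waterfall the fields are strongly nonlinear, and this input is difficult to calculate.

Turner \cite{Turner} found $w=(p-2)/(p+2)$ for homogeneous oscillations in $V\propto|\phi|^p$. Averaged virial relations for inhomogeneous fields are standard in preheating \cite{LA}. The closest work to ours is \cite{MGK}, which combines these relations with lattice simulations of one-field vacuum transitions and finds $0<w<1/3$ in three dimensions. Simulations with nonlinear gravity find a late approach to matter-like behavior \cite{BCGR}. Green and Wald \cite{GW} showed, within their averaging framework, that small-scale gravitational backreaction is traceless. These results suggest that a stiff fluid is hard to obtain. They do not bound all solutions, and they do not treat the trigger field, whose mass is only about five times the Hubble rate at the transition.

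In this paper we prove such a bound for the full two-field potential. Adding a virial term to the energy is a classical device for damped wave equations \cite{HZ}. The new ingredients are a multiplier that follows the trigger field, the explicit value of $w_{\max}$ that it gives, and the control of the expansion and of the metric without any oscillation average.

Section~\ref{sec:2} introduces the potential and its energy scale. Section~\ref{sec:3} derives a general bound on energy decay, and Sec.~\ref{sec:4} applies it to the phase transition. Section~\ref{sec:5} gives the consequences for the Hubble tension, and Sec.~\ref{sec:6} those for reheating.

\section{\label{sec:2}Initial energy from the hybrid potential}

We consider two canonical real fields with
\begin{align}
V&=U(\sigma)+\tfrac12m^2\phi^2+\tfrac12g^2\phi^2\sigma^2,\label{V}\\
U'(\sigma)&=\lambda\sigma(\sigma-rv)(\sigma-v),\qquad U(v)=0,\nonumber
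\end{align}
where $\lambda,v,m>0$. For $0<r<1/2$ there is a false vacuum at $\sigma=0$, a barrier at $\sigma=rv$ and a true vacuum at $\sigma=v$. The latent heat is $U(0)=\lambda v^4(1-2r)/12$. This is the potential of first-order hybrid inflation \cite{Linde90,AF} and of Cold NEDE. The shape parameter of \cite{NS2} is
\begin{equation}
\delta=\frac{9r}{(1+r)^2},\qquad 0<\delta<2 .
\end{equation}
The value $r=-1$ gives the symmetric potential $U=(M^2-\lambda\sigma^2)^2/4\lambda$, with $M^2=\lambda v^2$, used in \cite{Linde94,EB}.

In \cite{EB} the energy scale is tied to the present dark energy through inflationary fluctuations, following \cite{Ringeval}. This gives $U(0)=H_T^4/4$ with $H_T\simeq6.2\times10^{-3}\,$eV, which is too small. A scalar sector has $\rho+P\geq0$, so its density does not grow. Before recombination the matter density exceeds $1.5\times10^{-2}\,\mathrm{eV}^4$. A density $H_T^4/4\simeq3.7\times10^{-10}\,\mathrm{eV}^4$ therefore changes the sound horizon by a fraction of at most about $10^{-8}$. A useful transition must carry roughly a tenth of the total density, as in NEDE, and the rate at which this energy is lost then becomes decisive.

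\section{\label{sec:3}Energy decay from a virial identity}

Let $\Phi$ be any multiplet of canonical, minimally coupled fields with $V\geq0$. We take space to be compact without boundary, for example a periodic box of any size, and write
\begin{equation}
ds^2=-\alpha^2dt^2+h_{ij}dx^idx^j,\qquad \tfrac12\dot h_{ij}=\theta h_{ij}+\Sigma_{ij}.
\end{equation}
Here $\alpha\geq\alpha_0>0$, and the shear $\Sigma_{ij}$ is traceless with largest eigenvalue $\Sigma_+$. Einstein's equations will not be used in this section, so the metric may be the one that the fields generate. We choose a reference scale factor $a(t)$ with $H=\dot a/a>0$ and $\epsilon_H=-\dot H/H^2$. The FLRW case is $\alpha=\alpha_0=1$, $\theta=H$, $\Sigma_{ij}=0$.

With $\Pi=\dot\Phi/\alpha$, the field equation is
\begin{equation}
\partial_t(\sqrt h\,\Pi)=\partial_i(\alpha\sqrt h\,h^{ij}\partial_j\Phi)-\alpha\sqrt h\,\nabla V,\label{eom}
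\end{equation}
and we consider any $C^2$ solution of nonzero energy. Define $K=|\Pi|^2/2$, $G=h^{ij}\partial_i\Phi\cdot\partial_j\Phi/2$ and
\begin{equation}
e=K+G+V,\qquad P=K-\tfrac13G-V,
\end{equation}
so that $|P|\leq e$. We write $[f]=\int d^3x\,\alpha\sqrt h\,f$ and define the mean density $\rho$ by $E=[e]=a^3\rho$, with unit comoving volume. Since $E$ is the Hamiltonian of the pair $(\Phi,\sqrt h\,\Pi)$, it changes only through the time dependence of the metric:
\begin{equation}
\dot E=\Big[\frac{\dot\alpha}{\alpha}e-3\theta P-\Sigma^{ij}\partial_i\Phi\cdot\partial_j\Phi\Big].\label{Edot}
\end{equation}

Let $\xi(\Phi)$ be a $C^1$ vector field on field space, and let $J$ be the symmetric part of its Jacobian. Set $Q=\int d^3x\sqrt h\,\xi\cdot\Pi$. Equation (\ref{eom}) and one integration by parts give
\begin{equation}
\dot Q=\big[\Pi\cdot J\Pi-h^{ij}\partial_i\Phi\cdot J\partial_j\Phi-\xi\cdot\nabla V\big].\label{Qdot}
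\end{equation}
Suppose there are constants $1/3\leq w\leq1$, $\chi\geq0$ and $\gamma,\mu>0$ such that, at all field values taken by the solution,
\begin{gather}
\tfrac12(1-w)\leq J\leq\tfrac12\left(w+\tfrac13-\chi\right),\label{A}\\
\xi\cdot\nabla V\leq(1+w)V,\label{B}\\
|\xi|^2\leq2\gamma^2V/\mu^2 .\label{C}
\end{gather}
The first condition refers to the eigenvalues of $J$. We have
\[
P-we=(1-w)K-(w+\tfrac13)G-(1+w)V,
\]
so inserting (\ref{A}) and (\ref{B}) in (\ref{Qdot}) gives
\begin{equation}
[P]\leq wE+\dot Q-\chi[G].\label{key}
\end{equation}
Condition (\ref{C}) gives $|\xi\cdot\Pi|\leq(\gamma/\mu)(K+V)$, and hence
\begin{equation}
3H|Q|\leq\eta E,\qquad \eta=\frac{3\gamma H}{\mu\alpha_0}.\label{eta}
\end{equation}

We now insert (\ref{key}) in (\ref{Edot}), using $|P|\leq e$ and $\Sigma^{ij}\partial_i\Phi\cdot\partial_j\Phi\leq2\Sigma_+G$. The result is
\begin{equation}
\dot E+3H\dot Q\geq-3H(w+\zeta)E,
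\end{equation}
where the departure from FLRW is contained in
\begin{align}
\zeta=\frac{1}{3HE}\Big[&\Big(\frac{|\dot\alpha|}{\alpha}+3|\theta-H|\Big)e\nonumber\\
&+\max(2\Sigma_+-3\chi H,0)\,G\Big].\label{zeta}
\end{align}
The modified energy $F=E+3HQ$ then satisfies
\[
\dot F+3wHF\geq-3H\zeta E+3H^2(3w-\epsilon_H)Q .
\]
For $\eta<1$ we have $(1-\eta)E\leq F\leq(1+\eta)E$, and therefore
\begin{equation}
\frac{d\ln(a^{3w}F)}{d\ln a}\geq-\frac{3\zeta+|3w-\epsilon_H|\,\eta}{1-\eta}.\label{diff}
\end{equation}

Assume that the expansion satisfies $1\leq\epsilon_H\leq3$, that is, it decelerates and its total equation of state is at most one. Then $|3w-\epsilon_H|\leq\tau\epsilon_H$ with $\tau=\max(3w-1,1-w)$. Since $d\eta=-\epsilon_H\eta\,d\ln a$, Eq.~(\ref{diff}) can be integrated from any time $t_i$ with $\eta_i<1$:
\begin{equation}
\boxed{\ \frac{\rho}{\rho_i}\geq\frac{F_i}{E_i}\,\frac{e^{-Z}}{1+\eta}\left(\frac{1-\eta_i}{1-\eta}\right)^{\tau}\left(\frac{a_i}{a}\right)^{3(1+w)}}\label{main}
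\end{equation}
Here $Z=\int3\zeta\,d\ln a/(1-\eta)$, which vanishes in FLRW, and $F_i/E_i\geq1-\eta_i$. No assumption has been made on the amplitude or the spectrum of the inhomogeneities.

\section{\label{sec:4}Equation of state from the phase transition}

It remains to find a multiplier. We start with a general quartic potential, expanded about its vacuum at $\Phi=0$ in homogeneous parts, $V=V_2+V_3+V_4$. Let $V_2$ and $V_4$ be positive definite and let $V>0$ for $\Phi\neq0$. Positivity along each ray and compactness of the unit sphere give
\begin{equation}
b=\max_{\Phi\neq0}\frac{|V_3|}{2\sqrt{V_2V_4}}<1 .
\end{equation}
Put $p=3+(1-b^2)^{-1/2}$, so that $(p-2)(p-4)=b^2(p-3)^2$. The inequality of arithmetic and geometric means yields
\begin{gather}
pV-\Phi\cdot\nabla V=(p-2)V_2+(p-3)V_3\nonumber\\
{}+(p-4)V_4\geq0,\label{quartic}\\
V\geq(1-b^2)V_2 .\label{coer}
\end{gather}
Thus $\xi=\gamma\Phi$ with $\gamma=2/(p+2)$ satisfies (\ref{A})--(\ref{C}) with $w=(p-2)/(p+2)$. Turner's expression becomes an upper bound for all solutions. In particular, if $V$ is nondecreasing along every ray, then $9V_3^2\leq32V_2V_4$. This gives $b^2\leq8/9$ and $w\leq1/2$, for any number of fields.

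We apply this first to $U$ alone, for $0\leq r<1/2$. With $x=\sigma/v$, $s=1-x$ and $U=\lambda v^4u$,
\begin{equation}
u=\tfrac14s^4-\tfrac13(2-r)s^3+\tfrac12(1-r)s^2 .
\end{equation}
One finds $1-b^2=\kappa^2/9$, where
\begin{equation}
\kappa^2=\frac{(1-2r)(1+r)}{1-r}\leq1,\qquad p=3+\frac3\kappa .\label{kappa}
\end{equation}
Equations (\ref{quartic}) and (\ref{coer}) become
\begin{equation}
A\equiv pu-(x-1)u'\geq0,\qquad u\geq\tfrac12\nu s^2,\label{Anu}
\end{equation}
with $u'=du/dx$ and $\nu=(1-2r)(1+r)/9$. At $r=0$ we have $p=6$, and $A=(x^2-1)^2/2$ is a perfect square.

The trigger spoils this argument. At $p=6$ the coupling adds $g^2\phi^2\sigma(\sigma+v)$ to the left side of (\ref{quartic}). This is negative for $-v<\sigma<0$, and it is not small at the transition. We therefore let the center of the multiplier move with the trigger:
\begin{equation}
\xi=\gamma\,(\sigma-cv,\ \phi),\quad c=\frac1{1+2X},\quad X=\frac{g^2\phi^2}{\lambda v^2}.\label{xi}
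\end{equation}
We check the three conditions in turn.

\emph{The potential term.} Let $q=p/2-2=(3-\kappa)/2\kappa$, $u_0=(1-2r)/12$, and
\begin{align}
B&\equiv pu-xu'\\
&=\tfrac q2x^4-\tfrac{1+r}{\kappa}x^3+\tfrac{p-2}2rx^2+pu_0 .\nonumber
\end{align}
Direct substitution gives
\begin{gather}
pV-\gamma^{-1}\xi\cdot\nabla V=\lambda v^4W+\tfrac12(p-2)m^2\phi^2,\label{W}\\
W=cA+(1-c)B+X(qx^2+cx).\nonumber
\end{gather}
Since $A\geq0$, $1-c=2Xc$ and $c\leq1$,
\begin{equation}
W\geq Xc\,(2B+qx^2+x).
\end{equation}
We show that the last bracket is nonnegative. For $x\geq0$ it is at least
\[
x^2\Big(qx^2-\frac{2(1+r)}\kappa x+q+(p-2)r\Big).
\]
The quadratic factor is nonnegative if
\[
4(1+r)^2\leq(3-\kappa)^2+2(9-\kappa^2)r .
\]
This holds because $\kappa\leq1$ makes the right side at least $4+16r$. For $x<0$ every term of $B$ is nonnegative, so the bracket is at least $2pu_0-1/4q$. This is nonnegative because
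\[
8pqu_0=(1+\kappa)(3-\kappa)\frac{1-r}{1+r}\geq3\cdot\frac13=1 .
\]
Hence $\xi\cdot\nabla V\leq\gamma pV$ on the whole field plane.

\emph{The Jacobian.} The eigenvalues of $J$ are $\gamma(1\pm\frac v2|dc/d\phi|)$, and
\[
v\Big|\frac{dc}{d\phi}\Big|=\frac g{\sqrt\lambda}\,\frac{4\sqrt X}{(1+2X)^2}\leq\frac g{\sqrt\lambda},
\]
since the last fraction has maximum $9/(4\sqrt6)<1$ at $X=1/6$. The eigenvalues thus lie between $\gamma(1-\beta)$ and $\gamma(1+\beta)$, where $\beta=g/2\sqrt\lambda$. For $\beta<1$ choose
\begin{gather}
\gamma=\frac2{p+2-2\beta},\qquad w=\frac{p-2+2\beta}{p+2-2\beta},\nonumber\\
\chi=\frac{4(p-4-2\beta)}{3(p+2-2\beta)}>0 .\label{const}
\end{gather}
These values give $\gamma(1-\beta)=(1-w)/2$, $\gamma(1+\beta)=(w+\frac13-\chi)/2$ and $\gamma p=1+w$. This proves (\ref{A}) and (\ref{B}).

\emph{The size of the multiplier.} By convexity, (\ref{Anu}) and $\nu\leq1/9$,
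\[
(x-c)^2\leq cs^2+(1-c)x^2\leq\frac2\nu\Big(u+\frac12Xx^2\Big).
\]
So (\ref{C}) holds with $\mu^2=\min(m^2,\nu\lambda v^2)$.

This proves our main result. \emph{For $0\leq r<1/2$ and $g^2<4\lambda$, every classical solution in the potential (\ref{V}) obeys (\ref{key}) and (\ref{diff}), and hence (\ref{main}) under the stated conditions on the expansion, with $w$ equal to}
\begin{equation}
\boxed{\ w_{\max}=\frac{3+\kappa+2\beta\kappa}{3+5\kappa-2\beta\kappa}\ }\label{wmax}
\end{equation}
Table~\ref{table:1} lists values for $\beta\to0$. In this limit $w_{\max}<2/3$ whenever $\kappa>3/7$, which covers all $\delta\leq1.95$.

\begin{table}[t]
\caption{The bound (\ref{wmax}) for a weakly coupled trigger. Ref.~\cite{NS2} identifies $0<\delta\lesssim1.5$ as the range of interest for NEDE.}
\label{table:1}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\delta$ & $0$ & $0.1$ & $1$ & $1.5$ & $1.9$\\ \hline
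$r$ & $0$ & $0.011$ & $0.146$ & $0.268$ & $0.434$\\
$w_{\max}$ & $1/2$ & $0.500$ & $0.505$ & $0.521$ & $0.608$
\end{tabular}
\end{ruledtabular}
\end{table}

For $r,\beta\to0$ the constants are $w=1/2$, $\gamma=1/4$ and $\chi=1/3$. In a static box $E$ is constant and $Q$ is bounded, so the long-time average of (\ref{key}) reads
\begin{equation}
\frac{\overline{[P]}}{E}\leq\frac12-\frac13\,\frac{\overline{[G]}}{E}.\label{grad}
\end{equation}
Gradient energy therefore lowers the bound. For relativistic walls, $[G]\simeq E/2$, it reduces to the radiation value.

A similar statement holds when the field does not overshoot the false vacuum. For $-1\leq r<1/2$,
\begin{align}
W_4&\equiv4V-(\sigma-v)\partial_\sigma V-\phi\,\partial_\phi V\nonumber\\
&=\tfrac13\lambda v(\sigma-v)^2\big((1-2r)v+(2-r)\sigma\big)\nonumber\\
&\quad+m^2\phi^2+g^2v\sigma\phi^2\label{W4}
\end{align}
is nonnegative for $\sigma\geq0$. The multiplier $\xi=(\sigma-v,\phi)/3$ then gives $w=1/3$ and $\chi=0$, for any $g$, for solutions that remain in this half-plane. For the symmetric potential of \cite{EB}, condition (\ref{C}) holds there with $\mu^2=\min(m^2,M^2/2)$. A homogeneous waterfall with $\rho<U(0)$ cannot cross $\sigma=0$, so it cannot redshift faster than radiation, up to the prefactor in (\ref{main}).

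Two remarks show how far (\ref{wmax}) could be improved. First, its value at $\beta=0$ is the best that any multiplier can give on the whole plane. On the line $\phi=0$, conditions (\ref{A}) and (\ref{C}) force $\xi^\sigma/(\sigma-v)\geq(1-w)/2$. At the point $x\neq1$ where $A=0$, condition (\ref{B}) then requires $w\geq(p-2)/(p+2)$. Second, $1/3$ is not a bound for all solutions. For a homogeneous orbit with $\phi=0$ in static space, the average of $\rho-3P$ equals that of $4U-yU'$, where $y=\sigma-(1+r)v/3$. This is a quadratic polynomial in $y$ with leading coefficient $-\lambda v^2(1-r+r^2)/3$, so its average is negative at large amplitude.

\section{\label{sec:5}Constraints on early dark energy}

Cold NEDE has $g^2\lesssim10^{-51}$, $\mu=m$ and $H_*/m\simeq0.2$ at the transition \cite{CNPS}. Thus $\beta$ is negligible. For $\delta\lesssim0.1$ we may set $w=1/2$, $\tau=1/2$ and $\eta_*=0.15$. The condition $1\leq\epsilon_H\leq3$ holds as long as the sector carries less than a third of a universe otherwise made of matter and radiation.

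The fits split the sector into the NEDE fluid and a free homogeneous trigger, which redshifts as matter. We must check that the bound applies to the fluid alone. Work in FLRW, and suppose, as the fits do, that the spatial mean $\bar\phi$ obeys the free equation with mass $m$. Let $\rho_t$ and $P_t$ be its density and pressure, and let $Q_t=\gamma a^3\bar\phi\dot{\bar\phi}$. Then
\[
P_t-w\rho_t-a^{-3}\dot Q_t=-\gamma\beta\dot{\bar\phi}^2-\tfrac12\gamma(p-2)m^2\bar\phi^2 .
\]
Keeping the last term of (\ref{W}) strengthens (\ref{key}) by $-\frac12\gamma(p-2)m^2[\phi^2]$, and $[\phi^2]\geq a^3\bar\phi^2$. Subtracting, we find that the separately conserved remainder $\rho_f=\rho-\rho_t$ obeys (\ref{key}) up to a term $\gamma\beta a^3\dot{\bar\phi}^2$. Its virial is
\[
Q-Q_t=\gamma\big[(\sigma-cv)\dot\sigma+\delta\phi\,\delta\dot\phi\big],\qquad\delta\phi=\phi-\bar\phi,
\]
which obeys (\ref{eta}) with $E=a^3\rho_f$. Hence (\ref{main}) holds for $\rho_f$ with $\zeta\leq2\gamma\beta\rho_t/\rho_f$, which is negligible.

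The transition starts from a homogeneous trigger and bubbles at rest, so $F_*=E_*$ for this remainder. Later bubbles can be included in the usual way, as configurations of $\sigma$ inserted at rest in the false vacuum at no cost in energy \cite{Coleman}. Each insertion leaves $F$ unchanged.

The fit reported in Table 1.1 of \cite{NS3}, with priors on $H_0$ and $S_8$, gives $3w=2.05^{+0.12}_{-0.18}$. Its best-fit values are $3w=2.03$ and $z_*=4626$. For $z_{rec}=1090$ we have $a_{rec}/a_*=4.24$, and $\epsilon_H\geq1$ gives $\eta_{rec}\leq0.036$. Define the mean equation of state by $\rho_{f,rec}/\rho_{f,*}=(a_*/a_{rec})^{3(1+\bar w)}$. Equation (\ref{main}) gives
\begin{equation}
\frac{\rho_{f,rec}}{\rho_{f,*}}\geq0.90\left(\frac{a_*}{a_{rec}}\right)^{9/2},\qquad3\bar w\leq1.57 .\label{num}
\end{equation}
The potential therefore leaves at least $1.9$ times as much energy at recombination as the best-fit fluid. For $\delta=1.5$ the bound becomes $3\bar w\leq1.64$. For $\delta\lesssim0.1$ and a completely arbitrary state at $z_*$, it is $3\bar w\leq1.69$. In each case the best-fit history cannot be produced by (\ref{V}).

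This does not exclude NEDE as a phenomenological model. Without the two priors, the same table gives only $3w>1.41$. It does mean that fits meant to test the potential (\ref{V}) should restrict the prior $3w\in[1,3]$ \cite{WC} by means of (\ref{main}).

Equation (\ref{zeta}) also constrains the suggestion that gravitational shear drains the condensate \cite{NS3}. Since $\chi=1/3$, shear does not enter the bound at all while
\begin{equation}
\Sigma_+\leq H/2 .
\end{equation}
The remaining terms in $\zeta$ are energy-weighted averages of $|\dot\alpha|/3\alpha H$ and $|\theta/H-1|$. Raising the exponent from $w=1/2$ to $2/3$ would require a sustained $\zeta$ of about $1/6$, far outside the regime of small metric perturbations.

Finally, the bound links the sound horizon to the residual energy, whatever the redshift of the transition. Neglect the trigger density, and let $\rho$ be constant before $a_*$. We may start (\ref{main}) at any $a\geq a_*$, and for $\eta\leq\eta_i\leq0.15$ its prefactor is at least $C=0.73$. With $y=a/a_{rec}$, it follows that
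\begin{equation}
\rho(a)\leq C^{-1}\rho_{rec}\,y^{-9/2}\qquad(0<y\leq1).
\end{equation}
Let $\rho_0\propto y^{-4}(y+y_{eq})$ be the density of matter and radiation, and $f_{rec}=(\rho/\rho_0)_{rec}$. Let $\Delta$ be the fractional reduction of the sound horizon at fixed $\rho_0$ and $z_{rec}$. The unperturbed sound horizon is proportional to
\[
I=\int_0^1\frac{dy}{\sqrt{(y+y_{eq})(1+Ry)}},
\]
where $R=3\rho_b/4\rho_\gamma$ at recombination. We use $1-(1+\rho/\rho_0)^{-1/2}\leq\rho/2\rho_0$ and $1+Ry\geq1$ to find
\begin{align}
\Delta&\leq\frac{f_{rec}(1+y_{eq})}{2CI}\int_0^1\frac{dy}{y^{1/2}(y+y_{eq})^{3/2}}\nonumber\\
&=\frac{f_{rec}\sqrt{1+y_{eq}}}{C\,I\,y_{eq}} .
\end{align}
For $y_{eq}=0.30$ and $R=0.63$ the elementary integral is $I=1.056$, so
\begin{equation}
f_{rec}\geq0.2\,\Delta .
\end{equation}
A reduction of $5\%$ must leave at least $1\%$ of extra density at last scattering. For a fluid with $w\geq2/3$ the corresponding integral diverges, and this constraint is lost.

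\section{\label{sec:6}Reheating constraints from the redshift bound}

We now let the same potential end inflation in flat FLRW. As in \cite{EB}, we model decay by a friction term $\Gamma\dot\Phi$, and we transfer the lost energy to radiation. The total density $\rho_T=3M_p^2H^2$ is covariantly conserved, and $0\leq\epsilon_H\leq3$.

Friction adds $-\Gamma Q$ to (\ref{Qdot}), and $|\Gamma Q|\leq\gamma\Gamma E/\mu$. Radiation has equation of state $1/3\leq w_{\max}$. So (\ref{diff}) holds for the total energy with $\zeta=0$ and
\begin{equation}
w=w_{\max}+\gamma\Gamma/\mu,\qquad n\equiv3(1+w),
\end{equation}
where we assume $w\leq1$.

At the end of inflation $\eta$ may exceed one. Let $t_1$ be the first time, from the end of inflation on, at which $\eta\leq1/3$, so that $H_1=\min(H_{end},\mu/9\gamma)$. We claim that for all $t\geq t_1$
\begin{equation}
\rho_T\geq\tfrac14\rho_1(a_1/a)^n .\label{reh}
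\end{equation}
There is nothing to prove if $a^n\rho_T\geq a_1^n\rho_1$. Otherwise, let $t_2$ be the last earlier time at which equality holds. Between $t_2$ and $t$ the Friedmann equation gives $\eta\leq\frac13(a_1/a)^{n/2}$. We integrate (\ref{diff}) over this interval, using $|3w-\epsilon_H|\leq3w+\epsilon_H$ and
\begin{gather*}
\int\frac{\epsilon_H\eta}{1-\eta}\,d\ln a=\ln\frac{1-\eta}{1-\eta_2},\\
\int\frac{3w\eta}{1-\eta}\,d\ln a\leq\frac{3w}n\leq\frac12 .
\end{gather*}
Converting from $F$ to $\rho_T$ at both ends gives
\[
\frac{a^n\rho_T}{a_1^n\rho_1}\geq\frac{(1-\eta_2)^2}{1-\eta^2}\,e^{-1/2}\geq\frac49e^{-1/2}>\frac14,
\]
which proves (\ref{reh}).

Before $t_1$ we use only $\epsilon_H\leq3$. For $\rho_{re}=\pi^2g_{re}T_{re}^4/30\leq\rho_1$ we obtain
\begin{equation}
N_{re}\geq\frac16\ln\frac{\rho_{end}}{\rho_1}+\frac1n\ln\frac{15\rho_1}{2\pi^2g_{re}T_{re}^4}.\label{Nre}
\end{equation}
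Let $N_k$ be the number of $e$-folds between horizon exit of a CMB mode and the end of inflation. The standard matching relation \cite{LL,DKW} is $N_k-N_k^{inst}=\frac14\ln(\rho_{end}/\rho_{re})-N_{re}$. Here $N_k^{inst}$ refers to instantaneous reheating with the same $H_k$, $\rho_{end}$ and $g_{re}$. Equation (\ref{Nre}) then gives
\begin{equation}
N_k-N_k^{inst}\leq\frac1{12}\ln\frac{\rho_{end}}{\rho_1}+\frac{n-4}{4n}\ln\frac{\rho_1}{\rho_{re}}+\frac{\ln4}n .
\end{equation}
For a small barrier, $g^2\ll\lambda$ and $\Gamma\ll\mu$, we have $n\simeq9/2$. The coefficient of the large logarithm is then $1/36$, whereas the dominant energy condition alone gives $1/12$. As an example, take $\rho_{end}^{1/4}=10^{15}\,$GeV, $\rho_{re}^{1/4}=10\,$MeV and $H_1=H_{end}/10$. The largest allowed excess drops from about $13$ $e$-folds to less than $5$, whatever happens during bubble collisions and preheating.

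\section{\label{sec:7}Conclusion}

We have bounded the rate at which the energy of a first-order hybrid transition can redshift, for all classical solutions of the two-field potential. For the parameters of Cold NEDE the limit is $a^{-9/2}$, up to an explicit prefactor, so the fluid with $w\simeq2/3$ preferred by its fits does not follow from its renormalizable potential. Gradient energy strengthens the bound, and shear below $H/2$ does not affect it. The same inequality fixes a minimum residual density at recombination and constrains $N_{re}$ and $T_{re}$ without an assumed equation of state.

We have not shown that a solution attains $w_{\max}$, and we have not refitted the data in the remaining range. For the symmetric potential our bound requires the field to stay on one side of $\sigma=0$. The evolution after nucleation was treated classically. A stiffer fluid would need ingredients outside these assumptions, such as important nonrenormalizable operators, noncanonical kinetic terms, a continuous set of vacua, or strong gravitational inhomogeneity.

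\end{document}
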